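\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\Tb}{\overline{\mathbf{T}'}}
\newcommand{\TTb}{\overline{\mathbf{TT}'}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{Short proofs of the structure theorems for generic subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pavlov and Schmieding described the generic subshift in four spaces: all subshifts, the non-isolated ones, and the closures $\Tb$ and $\TTb$ of the infinite transitive and infinite totally transitive ones. We give short, elementary proofs of all four descriptions. In $\Tb$ and $\TTb$ the generic properties are read off from an explicit pair of words, and the growth rates of word complexity come from an intermediate value argument. The proofs also show that a generic subshift in $\TTb$ attains the same growth rates as one in $\Tb$, and has trivial mapping class group.
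\end{abstract}

\maketitle

\section{Introduction}

A \emph{subshift} is a nonempty closed set $X\subset\mathcal A^{\Z}$ with $\sigma X=X$, where $\mathcal A\subset\Z$ is finite and $\sigma$ is the left shift. The Hausdorff metric makes the set $\Sp$ of all subshifts a Polish space, in which being close means having the same words of some large length. A property is \emph{generic} in a closed subspace of $\Sp$ if it holds on a countable intersection of dense open subsets of that subspace.

Baire category entered dynamics through the work of Oxtoby and Ulam \cite{OU} and Halmos \cite{Ha}. For homeomorphisms of the Cantor set, Kechris and Rosendal \cite{KR} found a generic conjugacy class, and Hochman \cite{Ho} studied the transitive and totally transitive cases. For subshifts, zero entropy is generic by \cite{Si,FT}. Pavlov and Schmieding \cite{PS} obtained a much fuller picture in four theorems, and our aim is to prove all four simply. We keep their numbering, and write $c_X(n)$ for the number of words of length $n$ in $X$.

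\begin{theorem}\label{A}
For a generic $X$ in $\Sp$:
\begin{enumerate}
\item $X$ is a shift of finite type consisting of finitely many orbits, each bi-asymptotic to periodic orbits.
\item $c_X(n)=O(n)$.
\item The automorphism group of $X$ is virtually free abelian of finite rank.
\end{enumerate}
\end{theorem}

The next theorem concerns the set $\Sp'$ of non-isolated points of $\Sp$.

\begin{theorem}\label{B}
Let $h(n)\to\infty$. For a generic $X$ in $\Sp'$:
\begin{enumerate}
\item $X$ is countably infinite, and its points are bi-asymptotic to members of a finite set of periodic orbits.
\item $c_X(n)/n\to\infty$, $c_X(n)=O(n^2)$, and $c_X(n)<nh(n)$ infinitely often.
\end{enumerate}
\end{theorem}

The central result describes the closure $\Tb$ of the set $\mathbf T'$ of infinite transitive subshifts.

\begin{theorem}\label{C}
Let $h(n)\to\infty$. For a generic $X$ in $\Tb$:
\begin{enumerate}
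\item $X$ is minimal and uniquely ergodic with zero entropy, and is a regular Toeplitz subshift factoring onto the universal odometer (Propositions~\ref{min} and~\ref{toe}, Corollary~\ref{rates}).
\item $X$ has topological rank two (Proposition~\ref{min}).
\item The dimension group of $X$ is $(\Q,\Q_+,1)$, so it has rank one and no nonzero infinitesimals, and $X$ is strong orbit equivalent to the universal odometer (Proposition~\ref{dimQ}).
\item Whenever $f(n)$ is $\gamma n$ or $n^\gamma$ with $\gamma\ge1$, or $e^{n^\gamma}$ with $0<\gamma<1$, we have $c_X(n)/f(n)\to1$ along a subsequence (Corollary~\ref{rates}).
\item Every automorphism of $X$ is a power of $\sigma$, and the mapping class group is trivial (Corollary~\ref{aut}, Proposition~\ref{mcg}).
\item $c_X(n)<n+h(n)$ infinitely often (Theorem~\ref{osc}).
\end{enumerate}
\end{theorem}

The last describes the closure $\TTb$ of the set $\mathbf{TT}'$ of infinite totally transitive subshifts.

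\begin{theorem}\label{D}
Let $h(n)\to\infty$. For a generic $X$ in $\TTb$:
\begin{enumerate}
\item $X$ is minimal, uniquely ergodic and topologically mixing, with zero entropy (Propositions~\ref{min} and~\ref{mix}, Corollary~\ref{rates}).
\item Its invariant measure is weakly mixing and rigid (Proposition~\ref{wm}).
\item $X$ has topological rank two (Proposition~\ref{min}).
\item Its dimension group has rank two and no nonzero infinitesimals (Proposition~\ref{dim2}).
\item Conclusions \textup{(4)--(6)} of Theorem~\ref{C} hold.
\end{enumerate}
\end{theorem}

The last item goes beyond the arXiv version of \cite{PS}, which is the version we refer to. There the growth rates in $\TTb$ are left open, and the mapping class group is only shown to embed in the affine group of $\Q$.

In \cite{PS}, Theorems~\ref{C} and~\ref{D} are proved largely one property at a time, by finding a $G_\delta$ description and then transporting an example into every open set. We instead write down two words in each open set (Lemma~\ref{key}), chosen so that the properties follow from being a concatenation of such words at arbitrarily large scales. For complexity we force only the two extremes, and monotonicity supplies every rate in between. We therefore need no subshifts of prescribed complexity, no $S$-adic recognizability theorems, no structure theory of self-induced systems, and neither Krieger's embedding theorem nor the Jewett--Krieger theorem. Besides textbook facts we quote three classical theorems, stated in Section~\ref{ranks}. Their only role is to translate topological rank, strong orbit equivalence and mapping classes into symbolic terms.

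No result of \cite{PS} is assumed, but several ideas come from there. These are the use of sources, sinks and middle cycles in Rauzy graphs, and of two uniquely decipherable loops which traverse the same edges equally often \cite[Theorems 5.4 and 5.5]{PS}. Generic mixing was first proved, in a different space, by Hochman \cite{Ho}. The closest later work we know builds on the theorems of \cite{PS}. Gao, Li, Peng and Sun \cite[Theorem 4.9]{GLPS} deduce from them that a constant length structure of rank two is generic, and Flores-Concha \cite{FC} transfers parts of them to Smale spaces. Other borrowed arguments are credited where they occur.

Section~\ref{defs} fixes notation. Sections~\ref{sS}--\ref{sTT} treat the four spaces in turn, and the last two of these sections are independent of the first two.

\section{Definitions and preliminaries}\label{defs}

\subsection{Symbolic dynamics}
See \cite{LM} for basic facts on shifts of finite type (SFTs). Let $L_n(X)$ be the set of words of length $n$ in $X$, so $c_X(n)=|L_n(X)|$. If $X$ is infinite, then $c_X$ is strictly increasing and $c_X(n)>n$ (Morse--Hedlund). In particular, limits of infinite subshifts are infinite. A word is \emph{right-special} if two different letters can follow it. A point is \emph{bi-asymptotic to periodic orbits} if each of its two tails is eventually periodic.

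We call $X$ \emph{transitive} if for all nonempty open $V,W\subset X$ there is $k>0$ with $\sigma^kV\cap W\ne\varnothing$. It is \emph{topologically mixing} if all large $k$ work, and \emph{totally transitive} if every positive power of $\sigma$ is transitive.

\begin{remark}
This is the notion of transitivity used in the proofs of \cite{PS} (see Lemma 5.2 there), although the definition given there asks only for a dense two-sided orbit. With that weaker notion Theorem~\ref{C} would fail. Indeed, for a one-sided Sturmian sequence $s$ on $\{0,1\}$, no subshift having the same two-letter words as $\cdots222s$ is minimal.
\end{remark}

A position $i$ is \emph{$L$-periodic} for $x$ if $x$ is constant on $i+L\Z$. A \emph{regular Toeplitz subshift} is the orbit closure of a point for which every position is $L$-periodic for some $L$, and for which the density of the $L$-periodic positions has supremum $1$. The \emph{universal odometer} is addition of $1$ on $\varprojlim\Z/m\Z$. An invariant measure $\mu$ is \emph{rigid} if there are $n_k\to\infty$ with $f\circ\sigma^{n_k}\to f$ for all $f$ in $L^1(\mu)$.

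\subsection{Rank, orbit equivalence, and mapping classes}\label{ranks}
Let $X$ be an infinite minimal subshift. A \emph{tower partition} is a finite clopen partition $\{\sigma^iB_j:0\le i<H_j\}$, and its \emph{base} is $\bigcup_jB_j$. The \emph{topological rank} is the least $d$ such that $X$ has a Bratteli--Vershik model with at most $d$ vertices per level. It is at least two, since rank one systems are odometers, which are not expansive.

\begin{theorem}[{\cite[Section 4]{HPS}}]\label{HPS}
Suppose that $X$ has a refining sequence of tower partitions with $d$ towers each, whose atoms have diameters tending to $0$ and whose bases decrease to a point. Then $X$ has topological rank at most $d$.
\end{theorem}

The \emph{dimension group} is $\G_X=C(X,\Z)/\{g-g\circ\sigma:g\in C(X,\Z)\}$. Its positive cone consists of the classes of nonnegative functions, its unit is $[1]$, and its \emph{rank} is $\dim_\Q(\G_X\otimes\Q)$. A class is \emph{infinitesimal} if it has integral $0$ for every invariant measure.

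\begin{theorem}[\cite{GPS}]\label{GPS}
Two minimal Cantor systems are strong orbit equivalent exactly when their dimension groups are isomorphic as ordered groups with unit.
\end{theorem}

The \emph{suspension} of $X$ is $X\times\mathbb R$ modulo $(x,t+1)\sim(\sigma x,t)$, and we write its flow as $z\mapsto z+t$. The \emph{mapping class group} consists of the orientation-preserving homeomorphisms of the suspension, up to isotopy. For a nonempty clopen $C\subset X$, let $\sigma_C$ be the first return map to $C$.

\begin{theorem}[{Parry--Sullivan \cite{PSu}; see \cite[Section 4]{BCE}}]\label{PSu}
Every mapping class is induced by a conjugacy $\phi\colon(C,\sigma_C)\to(D,\sigma_D)$, with $C,D\subset X$ nonempty and clopen. The induced map sends the flow segment from $x\in C$ to $\sigma_Cx$ linearly onto the segment from $\phi x$ to $\sigma_D\phi x$.
\end{theorem}

\subsection{The space of subshifts}
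The \emph{cylinders} $[X,n]=\{Y:L_n(Y)=L_n(X)\}$ form a basis of clopen sets for $\Sp$. An SFT is defined by forbidding finitely many words, so \emph{the subshifts contained in a given SFT form an open set}.

Let $X^{(n)}$ be the SFT of sequences whose words of length $n$ all lie in $L_n(X)$. The \emph{Rauzy graph} of $[X,n]$, for $n\ge2$, has vertex set $L_{n-1}(X)$, and each word of $L_n(X)$ is an edge from its prefix to its suffix. Labelling each edge by its first letter identifies bi-infinite paths with points of $X^{(n)}$. Thus $Y\in[X,n]$ exactly when $Y\subset X^{(n)}$ and every edge is used by some point of $Y$.

\section{The space $\Sp$ of all subshifts}\label{sS}

Theorems~\ref{A} and~\ref{B} both rest on the following notion.

\begin{definition}
A subshift $X$ is \emph{elementary} if it consists of finitely many orbits, each bi-asymptotic to periodic orbits. Let $\Gamma(X)$ be the graph whose vertices are the periodic orbits of $X$, with an edge for each nonperiodic orbit, directed from its left tail to its right tail. The \emph{depth} of $X$ is the supremum of the lengths of directed paths in $\Gamma(X)$, repeated edges being allowed.
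\end{definition}

An elementary subshift has complexity $O(n)$, since each orbit contributes at most $n+O(1)$ words of length $n$.

\begin{lemma}\label{depth}
Let $X$ be elementary of depth at most $d$, where $d\ge1$. For large $N$, the SFT $X^{(N)}$ is countable, has complexity $O(n^d)$, and its points are bi-asymptotic to members of a finite set of periodic orbits. If $d=1$, it has finitely many orbits.
\end{lemma}

\begin{proof}
Let $K$ be a common period of the periodic points of $X$. Call $i$ a \emph{defect} of a sequence $y$ if $y_i\neq y_{i+K}$. Choose $D\ge1$ so that any two defects of a point of $X$ are less than $D$ apart, and let $N>3D+K$.

Let $i$ be a defect of $y\in X^{(N)}$. On $[i-D,i+2D+K]$, $y$ agrees with a nonperiodic point $x^i\in X$, whose defects all lie in $(i-D,i+D)$. Let $j$ be the first defect of $y$ with $j\ge i+D$, if there is one. Then $j>i+2D$, and $y$ has period $K$ on $[i+D,j-D+K)$. The right tail of $x^i$ repeats the first $K$ letters of this stretch, and the left tail of $x^j$ repeats its last $K$ letters. So $x^i$ and $x^j$ give consecutive edges of $\Gamma(X)$, and the step from $i$ to $j$ can be taken at most $d-1$ times in succession. Since $i$ was arbitrary, $y$ has finitely many defects, and they are covered by $d$ intervals of length $D$.

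Thus both tails of $y$ are eventually $K$-periodic. The point $y$ is determined by its periodic left tail, the positions of the $d$ intervals, and the letters $y_{i+K}$ for $i$ in them. A word of length $n$ is determined by its first $K$ letters and the same data for the intervals which meet it. All the claims follow.
\end{proof}

\begin{lemma}\label{one}
Every cylinder contains an elementary subshift of depth at most one.
\end{lemma}

\begin{proof}
A \emph{component} of the Rauzy graph is a maximal strongly connected subgraph having an edge. It is a \emph{source} if no edge enters it from outside, and a \emph{sink} if no edge leaves it. In each component $Q$, choose a periodic orbit $P_Q$ using all edges of $Q$. Every vertex has incoming and outgoing edges, so each remaining edge lies on a path from a source $Q$ to a sink $Q'\ne Q$. Choose an orbit through that edge going from $P_Q$ to $P_{Q'}$. The union $X$ of the chosen orbits lies in the cylinder. All edges of $\Gamma(X)$ end at sinks and none begins at one, so the depth is at most one.
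\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $X$ be elementary of depth at most one. By Lemma~\ref{depth}, some cylinder $[X,N]$ is finite, so $X$ is isolated. Since $X^{(n)}\to X$, it is an SFT. By Lemma~\ref{one}, such $X$ form a dense open set, which proves (1) and (2).

The automorphisms preserving every orbit of $X$ form a subgroup of finite index. They act on each orbit as powers of $\sigma$, so this subgroup embeds in a finite product of cyclic groups. This proves (3).
\end{proof}

\section{The space $\Sp'$ of non-isolated subshifts}

Removing the isolated points raises the relevant depth from one to two.

\begin{lemma}\label{two}
The elementary subshifts of depth two form a dense subset of $\Sp'$, and $\Sp'$ has no isolated points.
\end{lemma}

\begin{proof}
A cylinder meeting $\Sp'$ is infinite, so its Rauzy graph carries infinitely many orbits. Start with the subshift built in Lemma~\ref{one}. If some component is not a single cycle, it carries infinitely many periodic orbits. Add three new ones $P_1,P_2,P_3$, an orbit from $P_1$ to $P_2$, and an orbit from $P_2$ to $P_3$. If all components are cycles, then some component $Q$ is neither a source nor a sink, for otherwise there would be finitely many orbits. Add an orbit from a source to $P_Q$ and one from $P_Q$ to a sink. In both cases we get a member of the cylinder of depth two.

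Now let $X$ be any elementary subshift of depth two, and take two orbits giving consecutive edges of $\Gamma(X)$. Splice them along a long stretch of their common periodic tail, and add the spliced orbit to $X$. The depth is still two. As the stretch grows, these subshifts differ from $X$ and converge to it. Both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Finite subshifts have depth zero and so are isolated. Hence Lemmas~\ref{depth} and~\ref{two} show that (1) and $c_X(n)=O(n^2)$ hold on a dense open subset of $\Sp'$. For each $m$, the open set where $c_X(n)<nh(n)$ for some $n>m$ contains all elementary subshifts, so it is dense in $\Sp'$.

There are countably many elementary subshifts and $\Sp'$ has no isolated points, so a generic $X$ satisfies (1) without being elementary. It therefore has infinitely many nonperiodic orbits. Define defects using a common period $K$ of its periodic points. Each nonperiodic orbit has $n-O(1)$ points whose defects all lie in $[0,n-K)$, and such a point is determined by its coordinates in $[0,n)$. Thus $c_X(n)\ge kn-O_k(1)$ for every $k$.
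\end{proof}

\section{The space $\mathbf T'$ of infinite transitive subshifts}

Much of this section also applies to totally transitive subshifts, so let $\U$ denote either $\Tb$ or $\TTb$.

For distinct nonempty words $u,v$, let $\Sigma(u,v)$ be the subshift of their bi-infinite concatenations. The pair is \emph{recognizable} if each point of $\Sigma(u,v)$ splits into copies of $u$ and $v$ in only one way. We call these copies \emph{blocks}, and their starting positions \emph{cuts}. Recognizability says that $\Sigma(u,v)$ is conjugate, by the labelling map, to the edge shift of two loops of lengths $|u|$ and $|v|$ joined at a vertex. So $\Sigma(u,v)$ is then a transitive SFT of positive entropy. If $|u|$ and $|v|$ are coprime, it is mixing and hence lies in $\mathbf{TT}'$.

\begin{definition}
An \emph{$n$-pair} for $\U$ is a recognizable pair $(u,v)$ with a common suffix of length $n$ and a common prefix $p$ such that:
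\begin{itemize}
\item $p$ contains every word of $L_n(\Sigma(u,v))$, and $|p|\ge(1-1/n)|v|$;
\item if $\U=\Tb$, then $|u|=|v|$ is a multiple of $n$, and each word of length $n$ occurs equally often in $up$ and in $vp$;
\item if $\U=\TTb$, then $|v|=|u|+1$.
\end{itemize}
\end{definition}

In either case $\Sigma(u,v)\in\U$. The following construction is our main tool.

\begin{lemma}\label{key}
Let $\mathcal C$ be a cylinder meeting $\U$. For all large $n$ there is an $n$-pair $(u,v)$ such that every subshift of $\Sigma(u,v)$ lies in $\mathcal C$.
\end{lemma}

\begin{proof}
Pick $X\in\mathcal C$ in $\mathbf T'$ or $\mathbf{TT}'$, as appropriate, and any $n\ge2$ with $[X,n]\subset\mathcal C$. The Rauzy graph of $[X,n]$ is strongly connected and is not a cycle, so some vertex $o$ has two outgoing edges. Extend them to loops $a,b$ which end at their first return to $o$. Let $g$ be a loop at $o$ using every edge.

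If $\U=\Tb$, put $e_0=a^nb^n$ and $e_1=b^na^n$. If $\U=\TTb$, the graph is aperiodic, since otherwise $X$ would factor onto a nontrivial cycle. In that case choose loops $e_0,e_1$ at $o$ with $|e_1|=|e_0|+1$. For large $N$, let $u,v$ be the labels of
\[
U_0=a^{nN}b^ng^n\,e_0\,b^n,\qquad U_1=a^{nN}b^ng^n\,e_1\,b^n,
\]
and let $p$ be the label of $a^{nN}b^ng^n$.

A point of $\Sigma(u,v)$ determines its path, which splits uniquely into first return loops at $o$. In this splitting, $nN$ consecutive copies of $a$ occur exactly at the start of each $U_i$. Hence the pair is recognizable. The word $p$ contains all of $L_n(X)$, so every subshift of $\Sigma(u,v)$ lies in $[X,n]$. The label of $b^n$ is a common suffix, and $|p|/|v|\to1$ as $N\to\infty$. Finally, when $\U=\Tb$, the loops $U_0,U_1$ use each edge equally often and have length divisible by $n$.
\end{proof}

\begin{theorem}\label{star}
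A generic $X\in\U$ has the following property.
\begin{itemize}
\item[$(*)$] For every $m$, there is an $n$-pair $(u,v)$ with $m\mid n$ and $X\subset\Sigma(u,v)$.
\end{itemize}
\end{theorem}

\begin{proof}
For fixed $m$, the condition is open because each $\Sigma(u,v)$ is an SFT, and dense by Lemma~\ref{key}.
\end{proof}

Suppose $X\subset\Sigma(u,v)$ is infinite, where $(u,v)$ is an $n$-pair. For $w\in\{u,v\}$, let $B_w$ be the set of points of $X$ with a block $w$ starting at $0$. The sets $\sigma^iB_w$, $0\le i<|w|$, form a tower partition with base $B=B_u\cup B_v$. Because of the common prefix and suffix, two points in the same atom, or both in $B$, agree on $[-n,n)$.

If $f\in C(X,\Z)$ depends only on the coordinates in $[0,n)$, it is therefore constant on atoms. Let $S_w$ be the sum of its values on the levels of the tower over $B_w$. The indicator functions of these levels all have the same class in $\G_X$, so
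\begin{equation}\label{sum}
[f]=S_u[1_{B_u}]+S_v[1_{B_v}].
\end{equation}
Composing with a power of $\sigma$ does not change $[f]$, so every class has a representative to which \eqref{sum} applies for all large $n$.

\begin{proposition}\label{min}
If $X\in\U$ satisfies $(*)$, then $X$ is minimal, uniquely ergodic, and of topological rank two.
\end{proposition}

\begin{proof}
For an $n$-pair as in $(*)$, every point contains $p$ and hence all of $L_n(X)$. So $X$ is minimal.

Fix a word $w$, and suppose it occurs $k$ times in $p$. Between $k$ and $k+|w|+|v|/n$ occurrences of $w$ start in any block, and blocks have length $|v|$ or $|v|-1$, with $|v|\ge n$. So every invariant measure gives $w$ probability $k/|v|+O(|w|/n)$. Letting $n\to\infty$ shows that any two invariant measures agree.

Finally, let $\mathcal P$ be any tower partition, with heights at most $H$. Take the partition of an $n$-pair, and apply $\sigma^j$ to it, with $0\le j<H$ chosen so that $\sigma^jB$ meets the base of $\mathcal P$. As $n\to\infty$, the diameters of the resulting atoms and base tend to $0$. For large $n$ this partition thus refines $\mathcal P$, and its base lies in that of $\mathcal P$. Iterate, and apply Theorem~\ref{HPS}.
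\end{proof}

From now on $\mu$ denotes the unique invariant probability measure.

\subsection{Regular Toeplitz subshifts in $\Tb$}

\begin{proposition}\label{toe}
If $X\in\Tb$ satisfies $(*)$, then $X$ is a regular Toeplitz subshift which factors onto the universal odometer.
\end{proposition}

\begin{proof}
For an $n$-pair all blocks have the same length $L$. In any point of $X$, the positions covered by the prefixes $p$ are therefore $L$-periodic, and they have density at least $1-1/n$. A given position is covered with probability at least $1-1/n$. As $n$ is arbitrarily large, almost every point has all its positions periodic. By minimality $X$ is the orbit closure of such a point.

If $m\mid n$, the position of the origin within its block gives a continuous map $\pi_m\colon X\to\Z/m\Z$ with $\pi_m\circ\sigma=\pi_m+1$. Add constants so that all $\pi_m$ vanish at one chosen point. They are then compatible on its orbit, hence everywhere, and together they define the factor map.
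\end{proof}

\subsection{Complexity and automorphisms}

\begin{theorem}\label{osc}
Suppose $h(n)\to\infty$ and $\log g(n)=o(n)$. A generic $X\in\U$ has $c_X(n)<n+h(n)$ infinitely often, and $c_X(n)>g(n)$ infinitely often.
\end{theorem}

\begin{proof}
For either inequality and any $m$, the set where it holds for some $n>m$ is open. To prove density, take a cylinder meeting $\U$ and a pair $(u,v)$ from Lemma~\ref{key}. The subshift $\Sigma(u,v)$ has positive entropy, so it satisfies the second inequality for all large $n$.

The orbit closure $Y$ of $\cdots uuvuu\cdots$ also lies in the cylinder. It has $c_Y(n)\le n+|u|+|v|$, so it satisfies the first inequality for all large $n$. It remains to check that $Y\in\U$. The pair $(vu^M,vu^{M+1})$ is recognizable, and its lengths have the same greatest common divisor as $|u|$ and $|v|$. So $\Sigma(vu^M,vu^{M+1})\in\U$, and these subshifts converge to $Y$ as $M\to\infty$.
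\end{proof}

\begin{corollary}\label{rates}
A generic $X\in\U$ has zero entropy and satisfies Theorem~\ref{C}\textup{(4)}.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{osc} with $h(n)=\log n$ and $g(n)=e^{n/\log n}$. Then $n<c_X(n)<n+\log n$ infinitely often, which gives zero entropy and the case $f(n)=n$. Every other listed $f$ eventually lies between $n+h(n)$ and $g(n)$. So there are infinitely many $n$ with $c_X(n)\ge f(n)$ and $c_X(n+1)<f(n+1)$. For these,
\[
f(n)\le c_X(n)\le c_X(n+1)<f(n+1),
\]
and $f(n+1)/f(n)\to1$.
\end{proof}

The next proof is the standard argument with asymptotic pairs; compare \cite{DDMP}.

\begin{corollary}\label{aut}
Every automorphism of a generic $X\in\U$ is a power of $\sigma$.
\end{corollary}

\begin{proof}
We may assume that $X$ is minimal and that $c_X(n)<n+\log n$ infinitely often. Then $c_X(n+1)-c_X(n)=1$ for infinitely many $n$, and for these $n$ there is exactly one right-special word of length $n$. Call $(x,y)\in X^2$ a \emph{fork} if $x_i=y_i$ for $i<0$ and $x_0\ne y_0$. By compactness a fork $(x,y)$ exists. All forks have the same negative coordinates, since the last $n$ of these form a right-special word.

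If $\phi$ is an automorphism, then $(\psi x,\psi y)$ is a fork for some $\psi=\sigma^k\phi$. So $\psi x$ and $x$ have the same negative coordinates. Any limit point of $\sigma^{-j}x$ as $j\to\infty$ is then fixed by $\psi$, and $\psi$ is the identity by minimality.
\end{proof}

\subsection{Dimension groups, orbit equivalence, and mapping class groups}

\begin{proposition}\label{dimQ}
If $X\in\Tb$ satisfies $(*)$, then integration identifies its dimension group with $(\Q,\Q_+,1)$, and $X$ is strong orbit equivalent to the universal odometer.
\end{proposition}

\begin{proof}
In \eqref{sum} we have $S_u=S_v$, because words of length $n$ occur equally often in $up$ and $vp$. Thus $[f]=S_u[1_B]$ and $\int f\,d\mu=S_u/|u|$. So the integral is rational, and $[f]$ is zero or positive exactly when its integral is. The image contains $\mu(B)=1/|u|$, and $|u|$ can be made divisible by any given integer, so the image is $\Q$. The universal odometer has the same dimension group, and Theorem~\ref{GPS} applies.
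\end{proof}

For mapping classes we follow the plan of Schmieding and Yang \cite{SY}: rule out a change of scale, and then reduce to an automorphism. Here the first step is a count of words.

\begin{proposition}\label{mcg}
Let $X$ be a minimal, uniquely ergodic subshift with no nonzero infinitesimals, all of whose automorphisms are powers of $\sigma$. If $c_X$ is not bounded by a polynomial, then the mapping class group of $X$ is trivial.
\end{proposition}

\begin{proof}
Let $F$ be induced by $\phi\colon C\to D$ as in Theorem~\ref{PSu}. For $x\in C$, let $r(x)$ be the return time of $x$ to $C$, and $r'(x)$ that of $\phi x$ to $D$. Set $r=r'=0$ off $C$. The return maps are uniquely ergodic, so $\phi$ carries the normalized restriction of $\mu$ on $C$ to that on $D$. By Kac's formula, $\int r\,d\mu=1$ and $\lambda:=\int r'\,d\mu=\mu(C)/\mu(D)$. Replacing $F$ by its inverse if necessary, assume $\lambda\ge1$.

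Suppose that $\lambda>1$, and fix $1<\kappa<\lambda$. Choose $R\ge\max r'$ so that $x_{[-R,R]}$ determines whether $x\in C$ and, if so, the word $(\phi x)_{[0,r'(x))}$. For $x\in C$, the word $x_{[-R,n-R)}$ then determines $(\phi x)_{[0,s)}$, where
\[
s=\sum_{0\le i<n-2R}r'(\sigma^ix)=\lambda n+o(n)
\]
uniformly in $x$, by unique ergodicity. Every point of $X$ equals $\sigma^j\phi x$ for some $x\in C$ and $0\le j<R$. Hence $c_X(\lceil\kappa n\rceil)\le R\,c_X(n)$ for all large $n$. Iterating this bounds $c_X$ by a polynomial, a contradiction.

So $\lambda=1$. Then $[r'-r]$ is infinitesimal, and $r'-r=g-g\circ\sigma$ for some $g\in C(X,\Z)$. Summing up to the first return gives
\begin{equation}\label{cob}
r'(x)-r(x)=g(x)-g(\sigma_Cx)\qquad(x\in C).
\end{equation}
Put $\psi x=\sigma^{g(x)}\phi x$ for $x\in C$. By \eqref{cob}, $\psi(\sigma^{r(x)}x)=\sigma^{r(x)}\psi x$, so $\psi$ extends to a continuous map of $X$ commuting with $\sigma$. Like $\phi$, it permutes the orbits of $X$. These are all infinite, so $\psi$ is bijective, and therefore $\psi=\sigma^k$ for some $k$.

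Thus $\phi x=\sigma^{k-g(x)}x$. Consequently $F(z)=z+\beta(z)$, where the continuous function $\beta$ equals $k-g$ on $C$ and is linear between returns. Consider the maps $z\mapsto z+t\beta(z)$ for $0\le t\le1$. On each flow line they are convex combinations of two increasing homeomorphisms of $\mathbb R$, so they form an isotopy from the identity to $F$.
\end{proof}

A generic $X\in\Tb$ satisfies these hypotheses by Propositions~\ref{min} and~\ref{dimQ} and Corollaries~\ref{rates} and~\ref{aut}. This completes the proof of Theorem~\ref{C}.

\section{The space $\mathbf{TT}'$ of infinite totally transitive subshifts}\label{sTT}

It remains to treat mixing, rigidity and the dimension group. All three follow once the blocks are arranged in long runs. Given an $n$-pair $(u,v)$ for $\TTb$ with $n\ge3$, put
\[
\ell=|u|,\qquad H=\ell(\ell+1),\qquad
u^*=u^{\ell^4}v^{\ell^4-1},\qquad v^*=u^{\ell^4+\ell^2}v^{\ell^4-1}.
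\]
The pair $(u^*,v^*)$ is recognizable, since its cuts are the places where a $u$-block follows a $v$-block. Its lengths $T=|u^*|$ and $T+\ell^3$ are coprime, because $T\equiv-1\pmod\ell$. So $\Sigma(u^*,v^*)$ is an SFT in $\mathbf{TT}'$ contained in $\Sigma(u,v)$. The proof of Theorem~\ref{star} now shows that a generic $X\in\TTb$ satisfies $(*)$ with $\Sigma(u^*,v^*)$ in place of $\Sigma(u,v)$.

Fix such an $X$ for the rest of the section. Limits as $n\to\infty$ are taken along these pairs; note that $\ell\ge n$. Blocks and cuts still refer to $(u,v)$, and a \emph{run} is a maximal interval made of blocks of one kind.

\begin{proposition}\label{mix}
$X$ is topologically mixing.
\end{proposition}

\begin{proof}
Fix one of the pairs and a point $x\in X$. The word $p$ starts at every cut and contains all of $L_n(X)$. So it suffices to show that every $k\ge H$ is a difference of two cuts of $x$. Suppose that $k$ is not.

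If an interval $I$ of $H$ integers lies in a run of one kind, then $I+k$ cannot lie in a run of the other kind. Indeed, cuts fill a residue class modulo $\ell$ in a $u$-run, and modulo $\ell+1$ in a $v$-run. The Chinese remainder theorem would give $i\in I$ with both $i$ and $i+k$ cuts.

Let $(t_j)_{j\in\Z}$ list the starting positions of the $v$-runs in order. Taking $I=[t_j-H,t_j)$ shows that a $u$-run meets $[t_j+k-H,t_j+k)$. Taking $I=[t_j,t_j+H)$ shows that a $v$-run meets $[t_j+k,t_j+k+H)$. So some $v$-run starts at a position $t_j'$ with $|t'_j-t_j-k|<H$.

The numbers $t'_{j+1}-t'_j$ and $t_{j+1}-t_j$ differ by less than $2H<\ell^3$. Consecutive $v$-runs start $T$ or $T+\ell^3$ apart, and nonconsecutive ones start at least $2T>T+2\ell^3$ apart. So the two numbers are equal, and $t_j',t_{j+1}'$ start consecutive $v$-runs. The set $\{t_j\}$ is therefore invariant under translation by $t_0'-t_0>0$. This set determines $x$, so $x$ is periodic. That is impossible, since $X$ is infinite and minimal.
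\end{proof}

\subsection{Measure-theoretic properties in $\TTb$}
We use the classical argument with return times $\ell$ and $\ell+1$; see Katok and Stepin \cite{KS} and Chacon \cite{Ch}.

\begin{proposition}\label{wm}
The measure $\mu$ is rigid and weakly mixing.
\end{proposition}

\begin{proof}
Let $f\colon X\to\mathbb C$ depend only on the coordinates in $[-m,m]$. For $w\in\{u,v\}$, let $E_w$ be the set of points for which $[-m,m+H]$ lies in a single $w$-run. Runs alternate and have length $(1+o(1))\ell^5$, so $\mu(E_u)$ and $\mu(E_v)$ tend to $1/2$ as $n\to\infty$. On both sets $f\circ\sigma^H=f$. Such $f$ are dense in $L^1(\mu)$, so $\mu$ is rigid.

Suppose $F\circ\sigma=\zeta F$ with $F$ measurable and $|F|=1$, and put $\varepsilon=\|F-f\|_1$. Since $f\circ\sigma^\ell=f$ on $E_u$ and $f\circ\sigma^{\ell+1}=f$ on $E_v$,
\[
|\zeta^\ell-1|\,\mu(E_u)\le2\varepsilon,\qquad|\zeta^{\ell+1}-1|\,\mu(E_v)\le2\varepsilon.
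\]
Letting $n\to\infty$ gives $|\zeta-1|\le8\varepsilon$. As $\varepsilon$ can be arbitrarily small, $\zeta=1$. Since $\mu$ is ergodic, it is weakly mixing.
\end{proof}

\subsection{Dimension groups and mapping class groups in $\TTb$}

\begin{proposition}\label{dim2}
$\G_X$ has rank two and no nonzero infinitesimals.
\end{proposition}

\begin{proof}
Counting blocks in $u^*$ and $v^*$ shows that $\rho=\mu(B_u)/\mu(B_v)$ satisfies $0<\rho-1\le1/(\ell^2-1)$. If $\int f\,d\mu=0$, then \eqref{sum} gives $\rho S_u+S_v=0$. Hence for large $n$,
\[
|S_u+S_v|=(\rho-1)|S_u|\le\frac{\ell\,\|f\|_\infty}{\ell^2-1}<1.
\]
The left side is an integer, so it vanishes. Thus $S_u=S_v=0$ and $[f]=0$.

By \eqref{sum}, any finite set of classes lies in a subgroup with two generators, so the rank is at most two. Let $E$ be the set of points with a given letter of $X$ at the origin, so $0<\mu(E)<1$. Suppose $\mu(E)=a/q$ with $a,q$ positive integers, and apply the previous paragraph to $f=q1_E-a$. Modulo $q$ we get $0=S_u\equiv-a\ell$ and $0=S_v\equiv-a(\ell+1)$. So $q\mid a$, a contradiction. Therefore $\mu(E)$ is irrational, and $[1]$ and $[1_E]$ are independent.
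\end{proof}

Theorem~\ref{osc} and Corollaries~\ref{rates} and~\ref{aut} were proved for both spaces. Together with Propositions~\ref{min} and~\ref{dim2}, they show that Proposition~\ref{mcg} applies to a generic subshift in $\TTb$. This completes the proof of Theorem~\ref{D}.

\end{document}
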